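\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\NTC}{\mathrm{NTC}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Prism}{\mathbf{\Delta}}
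\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator*{\colim}{colim}

\title{On the Quillen--Lichtenbaum range for the $p$-adic unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary ring $A$, we determine the range in which $\NTC(A)$, the reduced topological cyclic homology of the affine line over $A$, agrees modulo $p$ with its $K(1)$-localization. It is the range in which the Segal conjecture holds for $\THH(A)$, shifted by one. For smooth algebras over perfectoid rings this shows that the bounds of Elmanto--Riggenbach on $\NTC$ are optimal modulo $p$, and it improves their bound on the $K$-theory of the $p$-adic unit disk to the optimal one. For noetherian rings we compute the range in all cases, and find that it is nonempty only for rings which are regular along $p$. It follows that a finitely generated commutative ring is regular if and only if its groups $NK_i$ vanish for large $i$.
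\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note asks how far the $K$-theory of the $p$-adic unit disk is from being $K(1)$-local. For a $p$-complete commutative ring $A$, write $A\langle t\rangle=A[t]^\wedge_p$. By the rigidity theorem of \cite{CMM}, the relative $K$-theory $K(A\langle t\rangle,(t);\Z_p)$ is closely approximated by
\[
\NTC(A;\Z_p):=\fib\big(\TC(A[t];\Z_p)\to\TC(A;\Z_p)\big).
\]
The latter makes sense for every ring, and our object of study is
\[
\cG(A):=\fib\big(\NTC(A;\Z_p)\to L_{K(1)}\NTC(A;\Z_p)\big).
\]

Riggenbach \cite{Rig} showed that for a perfectoid ring the spectrum $\NTC$ is $K(1)$-local in nonnegative degrees. Elmanto and Riggenbach \cite[Theorem 1.1]{ER} went on to treat the $p$-completion $A$ of a smooth algebra of relative dimension $d$ over a perfectoid ring $R$. They prove that $\cG(A)$ is $(d-1)$-truncated\footnote{A spectrum is $n$-truncated if its homotopy vanishes above degree $n$, and a map is $n$-truncated if its fibre is. Such a map is bijective on $\pi_i$ for $i\geq n+2$ and injective on $\pi_{n+1}$.}, and $(d-2)$-truncated if $R$ is $p$-torsion free. They also prove that $\NTC(A;\Z_p)$ and $K(A\langle t\rangle,(t);\Z_p)$ agree with their $K(1)$-localizations in degrees $\geq d$. One of their inputs is the Segal conjecture for $\THH(A)$, that is, a bound on
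\[
\cF(A):=\fib\big(\varphi\colon\THH(A)\to\THH(A)^{tC_p}\big).
\]

Our main result is that no other input is needed and that this one is necessary. It holds without a perfectoid base, smoothness or commutativity, and no degree is lost in either direction.

\begin{theorem}\label{thm:main}
Let $A$ be an associative ring and let $n\in\Z$. Then the map
\[
\NTC(A;\F_p)\to L_{K(1)}\NTC(A;\F_p)
\]
is $(n+1)$-truncated if and only if $\varphi\colon\THH(A;\F_p)\to\THH(A;\F_p)^{tC_p}$ is $n$-truncated. In that case $\cG(A)$ is $(n+1)$-truncated. It is the $p$-completion of $\bigoplus_{m\geq1,\,p\nmid m}G$, where $G$ has an exhaustive increasing filtration with graded pieces $\Sigma\cF(A)^{hC_{p^k}}$, $k\geq 0$.
\end{theorem}

We prove this for all bounded below cyclotomic $\THH(\Z)$-modules (Theorem~\ref{thm:body}), so it also holds for connective $\Z$-algebras and for qcqs schemes. It extends the bounds of \cite{ER} on $\cG(A)$ to all $F$-smooth rings of finite Nygaard dimension (Corollary~\ref{cor:fsmooth}). In the setting of \cite{ER} it gives the following.

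\begin{theorem}\label{thm:perfectoid}
Let $R$ be a perfectoid ring, and let $A\neq0$ be the $p$-completion of a smooth $R$-algebra of constant relative dimension $d$.
\begin{enumerate}
\item The map $K(A\langle t\rangle,(t);\Z_p)\to L_{K(1)}K(A\langle t\rangle,(t);\Z_p)$ is $(d-2)$-truncated, and so is its reduction modulo $p$. If $pA\neq0$, neither map is $(d-3)$-truncated.
\item The highest nonzero homotopy group of $\cG(A)/p$ lies in degree $d-2$ if $A$ is $p$-torsion free, and in degree $d-1$ otherwise.
\end{enumerate}
\end{theorem}

Thus the $K$-theoretic range is $d-2$ in place of $d-1$, whether or not $R$ has $p$-torsion.

For noetherian rings we can decide the question completely. Let $e(A)$ be the supremum of $\log_p[k(\fp):k(\fp)^p]$ over the primes $\fp$ of $A$ containing $p$.

\begin{theorem}\label{thm:noetherian}
Let $A$ be a commutative noetherian ring in which $p$ is not a unit. Then $\cG(A)/p$ is bounded above if and only if $e(A)<\infty$ and $A_\fp$ is regular for every prime $\fp$ containing $p$. In that case its highest nonzero homotopy group lies in degree $e(A)-1$.
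\end{theorem}

No excellence or $F$-finiteness is assumed. For example, if $A$ is regular and of finite type over the integers of a $p$-adic field, then $e(A)=\dim A/p$, however singular the special fibre may be.

\begin{corollary}\label{cor:vorst}
A finitely generated commutative ring $A$ is regular if and only if $NK_i(A)=0$ for all sufficiently large $i$.
\end{corollary}

This is a relative of Vorst's conjecture, for which see \cite{CHW} in characteristic zero and \cite{KST} in characteristic $p$. The corollary applies in mixed characteristic and involves only one polynomial variable, but it does not give the explicit degree that Vorst predicts. We also point out that the exact ranges in Theorems~\ref{thm:main}, \ref{thm:perfectoid}(2) and~\ref{thm:noetherian} are ranges modulo $p$. The top degree of $\cG(A)$ itself is either the same or one less, and we do not decide which in general.

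\subsection{Methods}
As in \cite{Rig,ER}, we decompose $\THH(A[t])$ by weight and use the fact that $\varphi$ raises the weight while $\can$ preserves it. The difficulty is to commute fixed points with the sum over the weights. Those papers do this with the B\"okstedt class of a perfectoid base. We work instead modulo $(p,v_1)$ over $\THH(\Z)$, where the boundedness of $\TR(\Z)$ forces a Tate vanishing (Lemma~\ref{lem:vanishing}). Related uses of cyclotomic boundedness appear in \cite{HW,BHLS}.

For the converse we show that the $p$-typical part $N$ of $\NTC(A)$ carries an action of a group $\Gamma$ of order $p$, together with a fibre sequence $\Sigma\cF(A)\to N\to N^{h\Gamma}$. The model here is the Frobenius of a topological Cartier module \cite{AN}. Mathew \cite[\S5]{Mat} used that structure to deduce the Segal conjecture from the Quillen--Lichtenbaum property for $\TR$.

For noetherian rings, the Segal conjecture is known in the $F$-finite regular case by work of Mathew \cite{Mat} and Bhatt--Mathew \cite{BM}, and we reduce to that case. To show that it fails for singular rings, we adapt to $\THH$ the Hochschild homology criteria for smoothness of \cite{AV,AI}.

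\subsection{Notation}
We use cyclotomic spectra in the form given by Nikolaus--Scholze \cite{NS}. Only the Frobenius $\varphi$ at the fixed prime $p$ plays a role. Tensor products and quotients by elements are derived, and $K$ denotes connective $K$-theory.
\begin{enumerate}
\item For a spectrum $M$ we put $\tp M=\sup\{i:\pi_iM\neq0\}\in\Z\cup\{\pm\infty\}$. If $M$ is $p$-complete, then $\tp M\leq\tp(M/p)\leq\tp M+1$.
\item We write $v$ for the Adams self-map of $\Sph/p$ and $V$ for its cofibre, so that $L_{K(1)}M/p\simeq v^{-1}M/p$. If $M$ is a $\Z$-module, then $V\otimes M\simeq M/p\oplus\Sigma^{|v|+1}M/p$.
\item We write $T=\THH(\Z)$. Cyclotomic $T$-modules are always assumed bounded below. For such a module $X$ we put $\cF(X)=\fib(\varphi\colon X\to X^{tC_p})$, and we say that $X$ \emph{satisfies the Segal conjecture} if $\cF(X)/p$ is bounded above. A functor of $X$ evaluated on a ring $A$ means its value on $\THH(A)$.
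\end{enumerate}

\section{The Segal conjecture}

In this section we express the range of the Segal conjecture in terms of the underlying $T$-module. We then prove the commutation with colimits on which the main theorem rests.

\subsection{The top degree of the Frobenius}
We will use the following observation repeatedly.

\begin{lemma}\label{lem:top}
Let $x\colon\Sigma^aM\to M$, with $a\geq0$, act locally nilpotently on $\pi_*M$. Then $\tp(M/x)=\tp M+a+1$.
\end{lemma}
\begin{proof}
The inequality $\leq$ follows from the long exact sequence. If $\pi_iM\neq0$, then some nonzero class of degree $j\geq i$ is killed by $x$, and so $\pi_{j+a+1}(M/x)\neq0$.
\end{proof}

The $\mathbb{E}_\infty$-ring $T/p=T\otimes_\Z\F_p$ has homotopy $\F_p[\mu]\otimes\Lambda(\lambda)$, with $|\mu|=2p$ and $|\lambda|=2p-1$. The Frobenius induces an equivalence $(T/p)[\mu^{-1}]\simeq T^{tC_p}/p$; see \cite{BoM} for odd $p$ and \cite{Rog} for $p=2$. For a $T$-module $X$ we set
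\[
\cE(X)=X/(p,\mu),\qquad X^\sharp=X\otimes_{T,\varphi}T^{tC_p},\qquad \cQ(X)=\fib(X\to X^\sharp).
\]
The last two functors preserve colimits. They also carry $T$-modules with an action of $\TT$ or $C_p$ to such modules, because $\varphi$ is equivariant. As $X^\sharp/p=(X/p)[\mu^{-1}]$, Lemma~\ref{lem:top} gives
\begin{equation}\label{eq:Q}
\tp(\cQ(X)/p)=\tp\cE(X)-2p-1 .
\end{equation}
If $X$ is a cyclotomic $T$-module, its Frobenius factors through $X^\sharp$, and we put $\Phi(X)=\fib(X^\sharp\to X^{tC_p})$.

\begin{lemma}\label{lem:segal}
A cyclotomic $T$-module $X$ satisfies the Segal conjecture if and only if $\cE(X)$ is bounded above and $\Phi(X)/p=0$. In that case $\tp(\cF(X)/p)=\tp\cE(X)-2p-1$.
\end{lemma}
\begin{proof}
There is a fibre sequence $\cQ(X)\to\cF(X)\to\Phi(X)$. Modulo $p$, the class $\mu$ is locally nilpotent on the first term and invertible on the third. Hence $\Phi(X)/p=(\cF(X)/p)[\mu^{-1}]$, which vanishes if $\cF(X)/p$ is bounded above. Now apply \eqref{eq:Q}.
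\end{proof}

\subsection{Tate constructions and filtered colimits}
Let $H$ be either $\TT$ or $C_p$. We let $\TT$ act on $T^{tC_p}$ through the usual identification $\TT\cong\TT/C_p$.

\begin{lemma}\label{lem:vanishing}
If $U$ is a $T^{tC_p}$-module in spectra with $H$-action, then $(V\otimes U)^{tH}=0$.
\end{lemma}
\begin{proof}
The spectrum $(V\otimes U)^{tH}$ is a module over the ring $(\mathrm{End}(V)\otimes T^{tC_p})^{t\TT}$, so it suffices to show that this ring vanishes.

There is a $\TT$-equivariant cofibre sequence $\TR(\Z)_{hC_p}\to\TR(\Z)\to T$ \cite[\S3]{AN}. By the Tate orbit lemma \cite[Lemma I.2.1]{NS} it gives an equivariant equivalence $\TR(\Z)^{tC_p}\simeq T^{tC_p}$. Therefore $\mathrm{End}(V)\otimes T^{tC_p}\simeq M^{tC_p}$, where $M=\mathrm{End}(V)\otimes\TR(\Z)$.

The map $\TR(\Z_p;\F_p)\to L_{K(1)}\TR(\Z_p;\F_p)$ is $0$-truncated \cite[Theorem 1.4]{Mat}. So $M$ has finitely many nonzero homotopy groups, each killed by a power of $p$. It is thus a finite extension of shifts of $\F_p$-vector spaces $W$ with trivial action.

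For such a $W$, the spectrum $(W^{tC_p})^{t(\TT/C_p)}$ is a module over $(\F_p^{hC_p})^{t(\TT/C_p)}$. In this last ring the generator of $H^2(B(\TT/C_p);\F_p)$ is a unit. It is also zero, since it vanishes in $\pi_{-2}(\F_p^{hC_p})^{h(\TT/C_p)}=H^2(B\TT;\F_p)$.
\end{proof}

\begin{proposition}\label{prop:colimit}
Let $(X_\alpha)$ be a filtered diagram of $T$-modules in spectra with $H$-action, with colimit $X$. Suppose that $\sup_\alpha\tp\cE(X_\alpha)<\infty$. Then the maps
\[
\colim_\alpha X_\alpha^{hH}\to X^{hH}\qquad\text{and}\qquad\colim_\alpha X_\alpha^{tH}\to X^{tH}
\]
become equivalences after tensoring with $V$.
\end{proposition}
\begin{proof}
Homotopy orbits commute with colimits, so for any filtered diagram the assertions for $(-)^{hH}$ and $(-)^{tH}$ are equivalent. By Lemma~\ref{lem:vanishing}, replacing $X_\alpha$ and $X$ by $\cQ(X_\alpha)$ and $\cQ(X)$ does not change $V\otimes(-)^{tH}$. The spectra $V\otimes\cQ(X_\alpha)$ are uniformly bounded above by \eqref{eq:Q}. Since $BH$ has finite skeleta, $(-)^{hH}$ commutes with their colimit.
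\end{proof}

\subsection{\texorpdfstring{$F$}{F}-smooth rings}
Following \cite{BM}, a $p$-quasisyntomic ring $A$ is \emph{$F$-smooth} if the following two conditions hold for every $i$. The complex
\[
C_i=\fib(\cN^i\Prism_A\to\overline{\Prism}_A\{i\})
\]
has $p$-complete Tor-amplitude in cohomological degrees $\geq i+2$, and the Nygaard filtration on $\Prism_A\{i\}$ (equivalently, on $\overline{\Prism}_A\{i\}$) is complete. Regular noetherian rings and smooth algebras over perfectoid rings are $F$-smooth \cite[\S4]{BM}. The next statement is a direct consequence of their results.

\begin{proposition}\label{prop:fsmooth}
Let $A$ be $F$-smooth, and suppose that $\cN^i\Prism_A/p$ lies in cohomological degrees $\leq d$ for all $i$. Then $\cF(A)/p$ is $(d-2)$-truncated. It is $(d-3)$-truncated if $A$ is $p$-torsion free.
\end{proposition}
\begin{proof}
By Nygaard completeness, the motivic filtrations of \cite{BMS} induce a complete and exhaustive filtration on $\cF(A)^\wedge_p$ with graded pieces $C_i[2i]$. Each $\overline{\Prism}_A\{i\}/p$ is a filtered colimit of complexes $\cN^j\Prism_A/p$ \cite[\S2.1]{BM}. So $C_i/p$, and hence $C_i$, lies in degrees $\leq d+1$.

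On the other hand $A$ has bounded $p$-power torsion, so $C_i=\lim_kC_i\otimes_AA/p^kA$, with underived quotients $A/p^kA$. This lies in degrees $\geq i+2$. Thus $C_i=0$ for $i\geq d$. Finally, the spectrum $C_i[2i]/p$ is $(i-1)$-truncated, and it is $(i-2)$-truncated if $A$ is $p$-torsion free.
\end{proof}

The degree hypothesis holds if $A$ has Nygaard dimension $\leq d$, as defined in \cite[\S2]{ER}. It also holds if $A$ is an algebra over a perfectoid ring $R$ and $(L_{A/R})^\wedge_p$ is finite projective of rank $d$. Indeed, $\cN^i\Prism_A$ then has a finite filtration with graded pieces $(\wedge^jL_{A/R})^\wedge_p[-j]$, $0\leq j\leq i$ \cite{BMS}.

\section{Quillen--Lichtenbaum for NTC}

For a cyclotomic $T$-module $X$, put
\[
\NTC(X)=\TC\big(X\otimes\widetilde{\THH}(\Sph[t]);\Z_p\big),\qquad\cG(X)=\fib\big(\NTC(X)\to L_{K(1)}\NTC(X)\big),
\]
where $\widetilde{\THH}(\Sph[t])$ is the part of $\THH(\Sph[t])$ of positive weight. For $X=\THH(A)$ these are the spectra of the introduction. We prove Theorem~\ref{thm:main} in three steps:
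\begin{enumerate}
\item we split $\NTC(X)$ into copies of one spectrum $N(X)$, and filter the latter by weight;
\item we show that the filtration computes $\cG(X)$ when $X$ satisfies the Segal conjecture (Proposition~\ref{prop:forward});
\item we identify the quotient of $N(X)$ by the first step of the filtration (Proposition~\ref{prop:rotation}), which gives the converse.
\end{enumerate}

\subsection{The weight filtration}
For $j\geq1$ let $B_j$ be the unit circle, with $w\in\TT$ acting by $a\mapsto w^ja$. Let $\psi\colon B_j\to B_{pj}^{C_p}=B_{pj}$ be the identity of the circle. Then
\[
\widetilde{\THH}(\Sph[t])\simeq\bigoplus_{j\geq1}\Sigma^\infty_+B_j,
\]
with Frobenius induced by $\psi$. This follows from \cite[\S IV.3]{NS} by comparing with $\THH(\Sph[t^{\pm1}])=\Sigma^\infty_+LS^1$. There $B_j$ is the space of loops $z\mapsto az^j$, which is equivalent to the component of degree $j$.

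For $p\nmid m$, the maps $B_{p^k}\to B_{mp^k}$, $a\mapsto a^m$, commute with $\TT$ and $\psi$. They are $p$-local stable equivalences. Put
\[
Z_k=X\otimes\Sigma^\infty_+B_{p^k},\qquad Z_{\geq n}=\bigoplus_{k\geq n}Z_k,\qquad Z=Z_{\geq0}.
\]
Write $\TC^-(-)=(-)^{h\TT}$ and $\TP(-)=((-)^{tC_p})^{h\TT}$. On bounded below spectra, $\TP$ is the $p$-completion of $(-)^{t\TT}$ \cite[Lemma II.4.2]{NS}. Let
\[
N(X)=\fib\big(\varphi-\can\colon\TC^-(Z)\to\TP(Z)\big).
\]
The functor $\TC/p$ commutes with sums of uniformly bounded below cyclotomic spectra \cite[\S2.2]{CMM}, so
\begin{equation}\label{eq:split}
\NTC(X)\simeq\Big(\bigoplus_{p\nmid m}N(X)\Big)^\wedge_p .
\end{equation}

The group $C_p\subset\TT$ acts freely on the finite complex $B_1$, so $\TP(Z_0)=0$. It acts trivially on the finite complex $B_{p^{k+1}}$, so the Frobenius on $Z_k$ is the composite
\[
X\otimes\Sigma^\infty_+B_{p^k}\xrightarrow{\varphi\otimes\psi}X^{tC_p}\otimes\Sigma^\infty_+B_{p^{k+1}}\xrightarrow{\ \simeq\ }Z_{k+1}^{tC_p}.
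\]
We can therefore define
\[
G_n=\fib\Big(\varphi-\can\colon\bigoplus_{k<n}\TC^-(Z_k)\to\bigoplus_{k\leq n}\TP(Z_k)\Big),\qquad G=\colim_nG_n,
\]
and there is a natural map $G\to N(X)$. We have $G_0=0$, and the Wirthm\"uller isomorphism gives
\begin{equation}\label{eq:graded}
G_{k+1}/G_k\simeq\fib\big(\varphi\colon\TC^-(Z_k)\to\TP(Z_{k+1})\big)\simeq\big(\cF(X)\otimes\Sigma^\infty_+B_{p^k}\big)^{h\TT}\simeq\Sigma\cF(X)^{hC_{p^k}}.
\end{equation}
In particular $G_1\simeq\Sigma\cF(X)$.

\begin{proposition}\label{prop:forward}
Suppose that $\cF(X)/p$ is $n$-truncated. Then $\cG(X)\simeq(\bigoplus_{p\nmid m}G)^\wedge_p$, and $\cG(X)/p$ is $(n+1)$-truncated. Moreover, there are injections
\[
\pi_n(\cF(X)/p)\hookrightarrow\pi_{n+1}(\cG(X)/p),\qquad\pi_n(\cF(X)^\wedge_p)\hookrightarrow\pi_{n+1}\cG(X).
\]
\end{proposition}
\begin{proof}
Homotopy fixed points preserve $n$-truncated spectra. So \eqref{eq:graded} shows that $G$ and $G/G_1$ are $(n+1)$-truncated modulo $p$, and hence also after $p$-completion. It follows that $G_1\to G$ is injective on $\pi_{n+1}$, both modulo $p$ and after $p$-completion. It remains to identify $\cG(X)$.

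By Lemma~\ref{lem:segal}, $\cE(X)$ is bounded above. Since $\tp\cE(Z_k)=\tp\cE(X)+1$ for all $k$, Proposition~\ref{prop:colimit} applies to the partial sums of $Z$. It shows that the maps
\[
\bigoplus_k\TC^-(Z_k)\to\TC^-(Z),\qquad\bigoplus_k\TP(Z_k)\to\TP(Z)
\]
become equivalences after tensoring with $V$. Hence so does $G\to N(X)$.

Let $C$ be the cofibre of $(\bigoplus_{p\nmid m}G)^\wedge_p\to\NTC(X)$. By \eqref{eq:split} we have $V\otimes C=0$, so $v$ is invertible on $C/p$. As $C$ is $p$-complete, it is $K(1)$-local. The source of the map is bounded above modulo $p$, so it is $K(1)$-acyclic. Thus $C\simeq L_{K(1)}\NTC(X)$.
\end{proof}

\subsection{Rotating the affine line}
Let $\Gamma$ be the group of $p$th roots of unity, acting on each $B_j$ by multiplication. This action is free for every $j$, unlike that of $C_p\subset\TT$. It commutes with $\TT$ and $\psi$. So $\Gamma$ acts on the cyclotomic spectrum $Z$, and therefore on $N(X)$.

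\begin{proposition}\label{prop:rotation}
For every cyclotomic $T$-module $X$ there is a fibre sequence
\[
\Sigma\cF(X)\to N(X)\to N(X)^{h\Gamma}.
\]
\end{proposition}
\begin{proof}
By the definition of $G_1\simeq\Sigma\cF(X)$, the cofibre of $G_1\to N(X)$ is the fibre of the composite
\begin{equation}\label{eq:quotient}
\TC^-(Z_{\geq1})\xrightarrow{\varphi-\can}\TP(Z_{\geq1})\xrightarrow{\mathrm{pr}}\TP(Z_{\geq2}).
\end{equation}
We identify this fibre with $N(X)^{h\Gamma}$.

The map $a\mapsto a^p$ identifies $B_{p^k}/\Gamma$ with $B_{p^{k+1}}$, compatibly with $\TT$ and $\psi$. Hence $Z_{h\Gamma}\simeq Z_{\geq1}$ as cyclotomic spectra. The norm is a $\Gamma$-equivariant map of cyclotomic spectra $\nu\colon Z_{h\Gamma}\to Z$, with trivial action on the source. Explicitly, it is the map $Z_{h\Gamma}\to(Z\otimes\Sigma^\infty_+\Gamma)_{h\Gamma}\simeq Z$ induced by the dual $\Sph\to\Sigma^\infty_+\Gamma$ of the augmentation. On underlying $\TT$-spectra it is the sum of the norms $Z_{k+1}\simeq(Z_k)_{h\Gamma}\to Z_k$. We obtain a commutative square
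\[
\begin{tikzcd}[column sep=large]
\TC^-(Z_{\geq1})\ar[r,"\varphi-\can"]\ar[d,"\nu"']&\TP(Z_{\geq1})\ar[d,"\nu"]\\
\TC^-(Z)^{h\Gamma}\ar[r,"\varphi-\can"]&\TP(Z)^{h\Gamma}
\end{tikzcd}
\]
whose bottom fibre is $N(X)^{h\Gamma}$.

Let $W$ be a spectrum with $C_p$-action, and let $L$ be a finite free $\Gamma$-complex. Then the norm induces equivalences
\[
(W\otimes L_+)_{h\Gamma}\xrightarrow{\simeq}(W\otimes L_+)^{h\Gamma},\qquad\big((W\otimes L_+)_{h\Gamma}\big)^{tC_p}\xrightarrow{\simeq}\big((W\otimes L_+)^{tC_p}\big)^{h\Gamma}.
\]
This is clear for $L=\Gamma$, and follows in general by induction on cells.

As a $\Gamma$-spectrum, $Z$ is $(\bigoplus_{k\geq0}X)\otimes S^1_+$. The first equivalence therefore gives $Z_{\geq1}\simeq Z^{h\Gamma}$. Taking $\TT$-fixed points shows that the left vertical map is an equivalence.

As a $C_p\times\Gamma$-spectrum, $Z_{\geq1}$ is $(\bigoplus_{k\geq1}X)\otimes S^1_+$, with $C_p$ acting only on the first factor and $\Gamma$ only on the second. The second equivalence therefore gives $\TP(Z_{\geq2})\simeq\TP(Z_{\geq1})^{h\Gamma}$. The right vertical map is the sum of this equivalence and the map $\TP(Z_1)\to\TP(Z_0)^{h\Gamma}=0$. So it is identified with $\mathrm{pr}$, and the bottom row of the square is identified with \eqref{eq:quotient}.
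\end{proof}

We can now prove the main result. Together with Proposition~\ref{prop:forward} and \eqref{eq:graded}, it contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:body}
For every bounded below cyclotomic $\THH(\Z)$-module $X$,
\[
\tp(\cG(X)/p)=\tp(\cF(X)/p)+1\quad\text{in }\Z\cup\{\pm\infty\}.
\]
\end{theorem}
\begin{proof}
If $\cF(X)/p$ is bounded above, this is Proposition~\ref{prop:forward}. It remains to show that $\cF(X)/p$ is bounded above whenever $\cG(X)/p$ is.

In that case $V\otimes\NTC(X)\simeq V\otimes\cG(X)$ is bounded above. Hence so are its summand $V\otimes N(X)$ and the fixed points $(V\otimes N(X))^{h\Gamma}$. By Proposition~\ref{prop:rotation}, $V\otimes\cF(X)$ is bounded above. Since $\cF(X)$ is a $\Z$-module, $\cF(X)/p$ is a summand of $V\otimes\cF(X)$.
\end{proof}

Combining this with Proposition~\ref{prop:fsmooth} gives the following.

\begin{corollary}\label{cor:fsmooth}
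Let $A$ be $F$-smooth of Nygaard dimension $\leq d$. Then $\cG(A)$ and $\cG(A)/p$ are $(d-1)$-truncated. They are $(d-2)$-truncated if $A$ is $p$-torsion free.\qed
\end{corollary}

\section{Application: unit disks over perfectoid bases}

Let $R$ be perfectoid. Then $\THH_*(R;\Z_p)=R[u]$ with $|u|=2$, compatibly with maps of perfectoid rings. The Frobenius sends $u$ to a unit, and $\THH(A;\Z_p)/u\simeq\HH(A/R;\Z_p)$ for every $R$-algebra $A$ \cite[\S6]{BMS}.

Let $X$ be a $p$-complete cyclotomic $\THH(R;\Z_p)$-module satisfying the Segal conjecture. Then $\cF(X)/u\simeq X/u$. Also $u$ is locally nilpotent on $\cF(X)$ and $\cF(X)/p$, as these are bounded above. Lemma~\ref{lem:top} and Theorem~\ref{thm:body} give
\begin{equation}\label{eq:u}
\tp\cF(X)=\tp(X/u)-3,\qquad\tp(\cG(X)/p)=\tp(X/(p,u))-2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:perfectoid}]
Write $A=(A_0)^\wedge_p$ with $A_0$ smooth over $R$, and put $\Omega^i=\Omega^i_{A_0/R}=\HH_i(A_0/R)$. The Segal conjecture holds for $A$ by Proposition~\ref{prop:fsmooth}.

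The $A_0$-module $\Omega^d$ is invertible, and $\Omega^i=0$ for $i>d$. So $\HH(A_0/R)/p$ has top degree $d$ if $A[p]=A_0[p]$ vanishes, and top degree $d+1$ otherwise. Part (2) now follows from \eqref{eq:u}.

For (1), let $J=\sqrt{pR}$. Then $\bar R=R/J$ is a perfect $\F_p$-algebra, and $\bar A=A_0\otimes_R\bar R$ is smooth over it. Put
\[
X=\fib\big(\THH(A;\Z_p)\to\THH(\bar A;\Z_p)\big).
\]
The surjections $A\to\bar A$ and $A\langle t\rangle\to\bar A[t]$ define henselian pairs. For a henselian pair, relative $K$-theory and relative $\TC$ agree modulo $p$ \cite[Theorem A]{CMM}. Moreover $NK(\bar A)=0$. Indeed, the $p$-adic $K$-theory of $\bar A$ is homotopy invariant \cite{AMM}, and the groups $NK_*(\bar A)$ are $p$-primary torsion \cite{Wei}. Therefore, as in \cite[\S5]{ER},
\[
K(A\langle t\rangle,(t);\Z_p)\simeq\fib\big(\NTC(A;\Z_p)\to\NTC(\bar A;\Z_p)\big)\simeq\NTC(X).
\]
So the fibre of the map in (1) is $\cG(X)$. The module $X$ satisfies the Segal conjecture because $A$ and $\bar A$ do.

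The spectrum $X/u$ is the $p$-completion of $\fib(\HH(A_0/R)\to\HH(\bar A/\bar R))$, and this fibre has homotopy groups $J\otimes_R\Omega^i$. We claim that these are $p$-torsion free. By flatness it suffices to treat $J$. If $x\in J$ and $px=0$, then $x^n\in pR$ for some $n$, so $x^{n+1}=0$. As perfectoid rings are reduced, $x=0$. It follows that $X/(p,u)$ is $d$-truncated, and so $\cG(X)/p$ and $\cG(X)$ are $(d-2)$-truncated by \eqref{eq:u}.

Now suppose that $pA\neq0$. Then $(J\otimes_RA_0)^\wedge_p=\ker(A\to\bar A)$ is nonzero. As $\Omega^d$ is invertible, both $X/u$ and $X/(p,u)$ have top degree exactly $d$. By \eqref{eq:u}, $\pi_{d-2}(\cG(X)/p)\neq0$ and $\pi_{d-3}\cF(X)\neq0$. The latter group injects into $\pi_{d-2}\cG(X)$ by Proposition~\ref{prop:forward}.
\end{proof}

This also recovers the remaining assertion of \cite[Theorem 1.1]{ER}, that $\NTC(A;\Z_p)\to L_{K(1)}\NTC(A;\Z_p)$ is bijective in degree $d$. It is injective by (2). It is surjective by (1), because $\NTC(\bar A;\Z_p)$ is $K(1)$-acyclic.

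\section{Application: regularity}

All rings in this section are commutative. In view of Lemma~\ref{lem:segal} and Theorem~\ref{thm:body}, we must compute $\tp\cE(A)$ and decide when $\Phi(A)/p$ vanishes. We do both one residue field at a time.

For a local ring $A$ with residue field $k$, put
\[
\THH(A;k)=\THH(A)\otimes_Ak\simeq k\otimes_{k\otimes k}(k\otimes_Ak).
\]
If $P\to A$ is a local homomorphism which is an isomorphism on residue fields, it follows that
\begin{equation}\label{eq:base}
\THH(A;k)\simeq\THH(P;k)\otimes_{k\otimes_Pk}(k\otimes_Ak).
\end{equation}
This is a form of a well-known lemma of Dundas. For noetherian $A$ it gives $\THH(A;k)\simeq\THH(\widehat A;k)$, where $\widehat A$ is the completion at the maximal ideal. Hence
\begin{equation}\label{eq:complete}
\THH(A)\otimes_AC\simeq\THH(\widehat A)\otimes_AC
\end{equation}
for every bounded complex $C$ with homology of finite length.

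If $k$ is a field of characteristic $p$, then $\THH_*(k)=\Omega^*_k[u]$, by the smooth case \cite[\S6.3]{BMS} and passage to filtered colimits. The group $\pi_{2p}(\THH(\F_p)/p)$ is spanned by $u^p$. The image of $\mu$ in it is nonzero, since $\mu$ is a unit in $\THH(\F_p)^{tC_p}/p$. So
\begin{equation}\label{eq:field}
\pi_*\cE(k)\cong\Omega^*_k\otimes\F_p[u]/(u^p)\otimes\Lambda(\epsilon),\qquad|\epsilon|=1.
\end{equation}

\subsection{The regular case}

\begin{lemma}\label{lem:fibre}
Let $(P,\fm,k)$ be a regular local ring of dimension $r$, where $k$ has characteristic $p$ and $[k:k^p]=p^s<\infty$. Then $\tp(\cE(P)\otimes_Pk)=2p-1+s+r$.
\end{lemma}
\begin{proof}
Put $E=\cE(P)\otimes_Pk$. By \eqref{eq:base} for $P\to k$, we have $E\otimes_{k\otimes_Pk}k\simeq\cE(k)$. The Postnikov filtration of $k\otimes_Pk$ therefore induces a finite filtration of $E$ with graded pieces $\Sigma^i\cE(k)\otimes_k\wedge^i(\fm/\fm^2)$, for $0\leq i\leq r$. The piece with $i=r$ is the first step of the filtration, and it has strictly larger top degree than the others. So $\tp E=\tp\cE(k)+r$, and we conclude by \eqref{eq:field}.
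\end{proof}

\begin{proposition}\label{prop:regular}
Let $A$ be a noetherian ring in which $p$ is not a unit. Suppose that $e(A)<\infty$ and that $A_\fp$ is regular for all $\fp\ni p$. Then $\tp\cE(A)=2p-1+e(A)$ and $\Phi(A)/p=0$.
\end{proposition}
\begin{proof}
For any $M\in D(A)$ we have $\tp M=\sup_\fp\tp R\Gamma_\fp(M_\fp)$. Indeed, localization and local cohomology do not raise the top degree. For the other inequality we may assume that $A$ is local. The filtration of $M$ by codimension of support is then finite, and its graded pieces are sums of complexes $R\Gamma_\fp(M_\fp)$.

If $A_\fp$ is regular, then $M\otimes_Ak(\fp)$ is the quotient of $R\Gamma_\fp(M_\fp)$ by a regular system of parameters. So when $M[1/p]=0$, Lemma~\ref{lem:top} gives
\begin{equation}\label{eq:support}
\tp M=\sup_{\fp\ni p}\big(\tp(M\otimes_Ak(\fp))-\dim A_\fp\big).
\end{equation}
Since $\THH$ commutes with localization, the first assertion follows from \eqref{eq:support} and Lemma~\ref{lem:fibre}. For the second, it suffices by \eqref{eq:support} to show that $\Phi(A)/p\otimes_Ak(\fp)=0$ for all $\fp\ni p$.

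Here $A$ acts on $\THH(A)^{tC_p}$ through $\varphi$. For $f\in A$, the class $\varphi(f)$ is the image of the multiplicative norm $n(f)\in\pi_0\THH(A)^{hC_p}$, which is defined by $f^{\otimes p}$ and lifts $f^p$. This follows from the description of $\varphi$ by the Tate diagonal \cite[\S IV.2]{NS}.

\emph{Reduction to local rings.} As a $T$-module with $C_p$-action, $\THH(A[1/f])$ is the telescope of $n(f)$ on $\THH(A)$. Also $\THH(A_\fp)=\colim_{f\notin\fp}\THH(A[1/f])$. Every term in these diagrams has $\tp\cE\leq\tp\cE(A)<\infty$. Applying Proposition~\ref{prop:colimit} twice shows that
\[
\THH(A)^{tC_p}\otimes_AA_\fp\to\THH(A_\fp)^{tC_p}
\]
is an equivalence after tensoring with $V$. Being $\Z$-linear, it is an equivalence modulo $p$. The functor $(-)^\sharp$ commutes with colimits, so $\Phi(A)_\fp/p\simeq\Phi(A_\fp)/p$. We may thus assume that $A$ is regular local with maximal ideal $\fp$. Let $f_1,\dots,f_r$ be a regular system of parameters, and let $k$ be the residue field.

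\emph{Reduction to complete rings.} We have
\[
\THH(A)^{tC_p}\otimes_Ak\simeq\big(\THH(A)/(n(f_1),\dots,n(f_r))\big)^{tC_p}.
\]
The quotient on the right has underlying spectrum $\THH(A)\otimes_AA/(f_1^p,\dots,f_r^p)$. By \eqref{eq:complete} it does not change when $\THH(A)$ is replaced by $\THH(\widehat A)$. Neither does $\THH(A)^\sharp\otimes_Ak=\THH(A;k)^\sharp$. Hence $\Phi(A)\otimes_Ak\simeq\Phi(\widehat A)\otimes_Ak$.

\emph{The complete case.} By Lemma~\ref{lem:segal} it is enough that $\widehat A$ satisfy the Segal conjecture. This ring is excellent and regular, and its reduction modulo $p$ is $F$-finite because $[k:k^p]<\infty$. The Segal conjecture for $p$-torsion free local rings with these properties is \cite[Corollary 1.5]{Mat}. Otherwise $\widehat A\cong k[[z_1,\dots,z_r]]$. This ring is $F$-smooth, and its cotangent complex over $\F_p$ is finite free, so Proposition~\ref{prop:fsmooth} applies.
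\end{proof}

\subsection{The singular case}
For a singular local ring it is not enough to show that $\cE(A)\otimes_Ak$ is unbounded, since $k$ has infinite Tor-dimension. We need classes which lift to a Koszul complex on $\cE(A)$. As in \cite{AV,AI}, we find them by multiplying a top class with the divided powers of a relation.

\begin{lemma}\label{lem:relation}
Let $(P,\fm,k)$ be a regular local ring, and let $B=P/I$ with $0\neq I\subset\fm$. Then the map $\HH(B/P)\to\HH(B/P)\otimes_Bk$ is nonzero on $\pi_{2i}$ for every $i\geq0$.
\end{lemma}
\begin{proof}
Choose $f\in I\setminus\fm I$, and put $B'=P/f$. Since $L_{B'/P}\simeq\Sigma B'$, the Hochschild--Kostant--Rosenberg filtration shows that $\HH(B'/P)$ is a free $B'$-module with one generator in each even degree $\geq0$. This proves the lemma for $B'$. It now suffices to show that
\[
\HH(B'/P)\otimes_{B'}k\to\HH(B/P)\otimes_Bk
\]
is split injective.

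This map is $k\otimes_{D'}k\to k\otimes_Dk$, where $D'=k\otimes_PB'$ and $D=k\otimes_PB$. The $k$-algebra $\tau_{\leq1}D$ is a square-zero extension of $k$, so it is the trivial extension $k\oplus\Sigma(I/\fm I)$. A linear form on $I/\fm I$ sending $f$ to $1$ then defines a map $D\to k\oplus\Sigma k$. Its composite with $D'\to D$ is an equivalence. Thus $D'$ is a retract of $D$ as an augmented $k$-algebra.
\end{proof}

\begin{proposition}\label{prop:singular}
Let $A$ be a noetherian ring such that $\cE(A)$ is bounded above. Then $e(A)<\infty$, and $A_\fp$ is regular for all $\fp\ni p$.
\end{proposition}
\begin{proof}
Localization does not raise $\tp\cE(A)$. So we may assume that $A$ is local with residue field $k$ of characteristic $p$, and we must show that $\log_p[k:k^p]\leq\tp\cE(A)$ and that $A$ is regular.

Suppose that $y_1,\dots,y_j\in A$ are such that $dy_1\cdots dy_j$ is nonzero in $\Omega^j_k$. By \eqref{eq:field}, the corresponding class in $\THH_j(A)$ has nonzero image in $\pi_j\cE(k)$, and hence in $\pi_j\cE(A)$. This proves the inequality.

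Suppose now that $A$ is not regular. By the Cohen structure theorem, $B=\widehat A$ has the form $P/I$, where $(P,\fm,k)$ is regular local and $0\neq I\subset\fm^2$. The complex $B\otimes_Pk$ is the Koszul complex on a minimal set of generators of the maximal ideal of $B$, and we may choose these in $A$. By \eqref{eq:complete}, $\cE(B)\otimes_Pk$ is the tensor product of $\cE(A)$ with the corresponding Koszul complex over $A$. In particular it is bounded above. We will contradict this.

Consider the maps of $\mathbb{E}_\infty$-rings
\[
S=\THH(P;k)\longrightarrow S'=\THH(B)\otimes_Pk\longrightarrow S''=\THH(B;k).
\]
We claim that $S''$ is a free $S$-module. Since $I\subset\fm^2$, the acyclic closure of $k$ over $B$ is obtained from the Koszul complex $B\otimes_Pk$ by adjoining variables in degrees $\geq2$. It is a minimal resolution by the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{Avr}. Hence $\mathrm{Tor}^B_*(k,k)$ is free over $\mathrm{Tor}^P_*(k,k)$, and the claim follows from \eqref{eq:base}.

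By Lemma~\ref{lem:fibre}, the $S$-module $E=\cE(P)\otimes_Pk$ has a finite top degree $m$. As $\pi_0S=k$, the module $\tau_{\geq m}E$ is a nonzero sum of copies of $\Sigma^mk$. So there is an $S$-linear map $\Sigma^mk\to E$ which is injective on homotopy groups. Tensoring it over $S$ with $S'\to S''$ gives a commutative square
\[
\begin{tikzcd}
\Sigma^m\HH(B/P)\otimes_Pk\ar[r]\ar[d]&\cE(B)\otimes_Pk\ar[d]\\
\Sigma^m\HH(B/P)\otimes_Bk\ar[r]&\cE(B)\otimes_Bk.
\end{tikzcd}
\]
The bottom map is injective on homotopy groups because $S''$ is free. The map of Lemma~\ref{lem:relation} factors through $\HH(B/P)\otimes_Pk$, so the left map is nonzero on $\pi_{m+2i}$ for all $i\geq0$. Therefore $\pi_{m+2i}(\cE(B)\otimes_Pk)\neq0$ for all $i\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noetherian}]
If $\cG(A)/p$ is bounded above, then so is $\cE(A)$, by Theorem~\ref{thm:body} and Lemma~\ref{lem:segal}. Proposition~\ref{prop:singular} then gives the two conditions on $A$. Conversely, under these conditions Proposition~\ref{prop:regular} and Lemma~\ref{lem:segal} give $\tp(\cF(A)/p)=e(A)-2$. So $\tp(\cG(A)/p)=e(A)-1$ by Theorem~\ref{thm:body}.
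\end{proof}

\subsection{Consequences for \texorpdfstring{$K$}{K}-theory}

\begin{corollary}
Let $A\neq0$ be a $p$-complete noetherian ring of finite Krull dimension with $e(A)<\infty$. Then the map
\[
K(A\langle t\rangle,(t);\F_p)\to L_{K(1)}K(A\langle t\rangle,(t);\F_p)
\]
is an isomorphism in all large degrees if and only if $A$ is regular. In that case it is an isomorphism in degrees $\geq e(A)+1$.
\end{corollary}
\begin{proof}
Let $B$ be $p$-henselian, with $B/p$ of finite Krull dimension. By \cite[Theorem C]{CMM}, the map $K(B;\F_p)\to\TC(B;\F_p)$ is an isomorphism in degrees $\geq\max(e(B),1)$. Since $e(A\langle t\rangle)\leq e(A)+1$, the map $K(A\langle t\rangle,(t);\F_p)\to\NTC(A;\F_p)$ is an isomorphism in degrees $\geq e(A)+1$. In particular it is a $K(1)$-equivalence. Every maximal ideal of $A$ contains $p$, so the result follows from Theorem~\ref{thm:noetherian}.
\end{proof}

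\begin{proof}[Proof of Corollary~\ref{cor:vorst}]
If $A$ is regular, then $NK(A)=0$ by Quillen's theorem. If not, then $A_\fm$ is singular for some maximal ideal $\fm$. The field $A/\fm$ is finite, and we let $p$ be its characteristic. By Theorem~\ref{thm:noetherian}, $\cG(A)/p$ is not bounded above.

Consider Selmer $K$-theory modulo $p$, which is
\[
K^{\mathrm{Sel}}/p=L_{K(1)}K/p\times_{L_{K(1)}\TC/p}\TC/p.
\]
The functor $L_{K(1)}K$ is $\mathbb{A}^1$-invariant. Indeed, it is unchanged by inverting $p$ \cite{BCM}, and $NK/p$ vanishes on $\Z[1/p]$-algebras \cite{Wei}. Hence $NK^{\mathrm{Sel}}(A)/p\simeq\cG(A)/p$.

By \cite[Theorems 1.1 and 1.2]{CM}, the map $K/p\to K^{\mathrm{Sel}}/p$ is an isomorphism in large degrees for rings of finite Krull dimension whose residue fields have bounded virtual mod $p$ cohomological dimension and, in characteristic $p$, bounded $p$-rank. This applies to $A$ and $A[t]$. So $NK(A)/p$ is not bounded above, and $NK_i(A)\neq0$ for arbitrarily large $i$.
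\end{proof}

\end{document}
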